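\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\TOT}{\mathrm{TOT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Edge-weighted Online Stochastic Matching:\\ Optimal Ratios from a Constant Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\maketitle
\begin{abstract}
Algorithms for online stochastic matching are given the distributions of the online vertices. We show that a constant number of samples is as good as this knowledge. For every $\eps>0$, there is an algorithm that sees a number of past runs depending only on $\eps$ and comes within $\eps$ of the optimal competitive ratio for known distributions. This holds for i.i.d.\ arrivals and for non-identical arrivals in fixed or random order. It covers unweighted, vertex-weighted and edge-weighted matching, with or without free disposal, although the optimal ratio is unknown in most of these settings. We first design a preprocessing that uses the samples to make the graph sparse. Then we show that dynamic programming on the empirical distributions does not overfit on a sparse graph. Finally, we keep every offline vertex available often enough to collect the heavy edges that no sample reveals.
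\end{abstract}
\end{titlepage}

\section{Introduction}

In online bipartite matching \cite{KVV}, the \emph{offline vertices} are present from the start. The \emph{online vertices} arrive one at a time, and each must be matched or discarded on arrival. In the advertising application, the former are advertisers and the latter are impressions. Against an adversary, the best competitive ratio is $1-\frac1e$ without weights, and no constant is possible with edge weights.

Feldman, Mehta, Mirrokni and Muthukrishnan \cite{FMMM} proposed \emph{online stochastic matching}, where the \emph{type} of each online vertex, meaning its list of edges and weights, is drawn from a known distribution. For general edge weights, Yan \cite{Yan24} was the first to pass $1-\frac1e$ in this model, with a ratio of $0.645$. This was raised to $0.650$ \cite{QFZW} and $0.662$ \cite{Yan25}. Recently D\"utting, Feldman and Molina \cite{DFM} proved that the optimal unweighted ratio is $1-e^{1-e}\simeq0.8206$. Afshinmehr and Ashuri \cite{AA} obtained the same ratio for edge weights with free disposal, and placed the optimal ratio without disposal between $0.7002$ and $0.70147$. When the online vertices have different distributions, the optimal ratios are mostly open \cite{TWW,CHS,CHLT}.

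All these algorithms take the distributions as input. The usual justification is that they can be estimated from past traffic. However, a type has one coordinate for each offline vertex, and a few days of data may never contain the same type twice. Some data is certainly needed. Without it, the edge-weighted ratio drops to $\frac1e$ \cite{CDFS}, and even the unweighted ratio drops strictly \cite{DFM}. It is therefore natural to ask whether a number of past runs that does not grow with the instance is enough for the optimal ratio.

With a single offline vertex the answer is yes. This is due to Rubinstein, Wang and Weinberg \cite{RWW} for fixed order and i.i.d.\ values, and to Cristi and Ziliotto \cite{CZ} for random order. For matchings, we know of an answer only for edge weights in fixed order, where the optimal ratio is $\frac12$ and one sample attains it \cite{KN,CZh}.

\subsection{Our Contributions and New Techniques}

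We answer the question for three arrival models (i.i.d., fixed order and random order) and four objectives (unweighted, vertex-weighted, and edge-weighted with or without free disposal). A \emph{sample} is one independent draw of the types of all online vertices.

\begin{theorem}\label{thm:main}
Fix an arrival model, an objective and the number of online vertices. Suppose that the competitive ratio $\alpha$ is achievable with known distributions. Then for every $\eps\in(0,\frac14]$ there is an $(\alpha-\eps)$-competitive algorithm that uses $2^{O(\eps^{-2}\log(1/\eps))}$ samples and no other information about the distributions. In the unweighted setting, $\eps^{-O(1)}$ samples suffice.
\end{theorem}

The number of samples does not depend on the number of vertices, the number of types, or the range of the weights. We may take $\alpha$ to be the optimal ratio, so the theorem also transfers every future improvement for known distributions. Table~\ref{tab:ratios} lists what it gives today.

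\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Arrivals & Objective & Ratio from $O_\eps(1)$ samples & Via\\
\midrule
i.i.d. & edge-weighted & $0.7002-\eps$ & \cite{AA}\\
i.i.d. & the other three & $1-e^{1-e}-\eps$ & \cite{DFM,AA}\\
fixed order & unweighted, vertex-weighted & $0.69-\eps$ & \cite{CHS}\\
fixed order & free disposal & $0.644-\eps$ & \cite{CHS}\\
random order & edge-weighted & $0.641-\eps$ & \cite{CHLT}\\
\bottomrule
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:main}. The i.i.d.\ rows hold for a large number of online vertices, as the cited results do.}
\label{tab:ratios}
\end{table}

The result is information-theoretic: our algorithm solves a dynamic program of exponential size. We do not determine the optimal ratios that are still open, and we do not know whether polynomially many samples suffice with weights. The proof has three parts.

\paragraph{Preprocessing from Samples}
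Each online vertex inserts itself into a few slightly thinned samples, and keeps only the edges that it gets in their optimal matchings. This preserves the offline optimum up to a factor $1-O(\eps)$. All online vertices share the same samples, so their choices could collide. We bound the collisions by a deterministic property of optimal matchings.

\paragraph{Counting Decisions Instead of Policies}
The class of online policies is far too large for uniform convergence. However, the optimal policy for the empirical distributions treats each vertex using only the current state and the samples of \emph{later} vertices. It can overfit only through the state. On a sparse graph there are few decision sequences that can produce the state, and a union bound over them gives an error that is independent of the size of the instance.

\paragraph{Availability for Unseen Heavy Edges}
With arbitrary weights, much of the optimum may come from edges that are too rare to appear in the samples. We turn such edges into outside options. It then suffices that every offline vertex is unmatched with probability about $\alpha$ when an online vertex arrives. We enforce these constraints by Lagrange multipliers, which we learn from a constant number of further samples.

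\subsection{Related Work}

Without samples, Ranking is $0.696$-competitive for unweighted matching with an unknown distribution \cite{MY}. Prophet inequalities from samples were introduced in \cite{AKW}, and matchings were studied in \cite{KNR,KN,CZh}. When capacities are large, one sample is enough for a ratio close to $1$ \cite{GSW}. Our offline vertices have capacity one.

Guo, Huang, Tang and Zhang \cite{GHTZ} analyzed the product of the empirical distributions for general problems, with bounds that grow with the dimension. See \cite{AM} for an application to matching. Jin, Kesselheim, Ma and Singla \cite{JKMS} showed that for a single item with bounded values, empirical dynamic programming needs a number of samples independent of the number of buyers. Section~\ref{sec:dp} follows them in using a martingale that runs backwards in time.

Ahmadian, Cohen and Roghani \cite{ACR1,ACR2} introduced local sparsification and obtained near-optimal sparsifiers for independent vertex arrivals with known distributions. What Section~\ref{sec:pre} adds is a construction from a constant number of shared samples. We prove everything that we use about it. Taking a union of sampled matchings, and separating likely edges from unlikely ones, are ideas from stochastic matching with few queries \cite{BDH}. Our count of collisions is in the style of Clarkson and Shor \cite{CS}, and the weight blocks below are due to Gupta and Peng \cite{GP}.

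\section{Preliminaries}

\paragraph{Online Stochastic Matching}
There is a finite set $J$ of offline vertices, and there are $n$ online vertices. The type of $i\in[n]$ is a nonnegative vector $\tau_i=(w_{ij})_{j\in J}$, and $(i,j)$ is an edge if $w_{ij}>0$. The types are independent, and $\tau_i$ has a distribution $D_i$ with finite support. We write $\tau=(\tau_1,\dots,\tau_n)$. In the \emph{fixed order} model the vertices arrive in the order $1,\dots,n$. The \emph{i.i.d.}\ model is its special case where all $D_i$ are equal. In the \emph{random order} model the order is uniformly random. An arriving vertex reveals its index and its type.

\paragraph{Objectives}
In the \emph{edge-weighted} setting, an arriving vertex may be matched only to an unmatched neighbor, and we maximize the total weight. In the \emph{vertex-weighted} setting all edges of an offline vertex have the same weight, and in the \emph{unweighted} setting all weights are $1$. With \emph{free disposal}, weights are arbitrary, and an offline vertex may be matched repeatedly and keeps its heaviest edge.

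Let $\OPT$ be the expected weight of a maximum-weight matching, and let $\ON$ be the best expected objective of an online algorithm that knows the distributions. The assumption of Theorem~\ref{thm:main} is that $\ON\ge\alpha\OPT$ on every instance of the setting with $n$ online vertices. The expected objective $\ALG$ of our algorithm is taken over the samples as well. Let $N$ be the expected number of edges, and let $\TOT$ be the expected total weight of all edges.

\paragraph{Local Rules}
A \emph{local rule} replaces the type of each online vertex by a new type, using only its index, its type and private random bits. In the i.i.d.\ model the rule must not depend on the index. A local rule produces an instance of the same arrival model, and applying it to a sample gives a sample of the new instance. Some of our rules are built from samples. We then condition on those samples and use fresh ones afterwards.

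\paragraph{Weight Blocks}
We assume that $1/\eps\ge4$ is an integer, and $O(\cdot)$ hides only absolute constants. Given $g\ge1/\eps$, split the positive reals into bands $[g^m,g^{m+1})$ for $m\in\mathbb Z$. Choose a uniformly random residue modulo $1/\eps$, and delete all edges whose band has that residue. A \emph{block} is a maximal run of consecutive remaining bands. Let $\OPT_b$ be the optimum of the instance restricted to block $b$.

\begin{fact}\label{fact:blocks}
(1) Weights in the same block are within a factor $g^{1/\eps}$, and weights in different blocks differ by a factor more than $g$.

(2) In expectation over the residue, $\sum_b\OPT_b\ge(1-\eps)\OPT$.

(3) If $M_b$ is a matching in block $b$ for every $b$, then $\bigcup_bM_b$ contains a matching of weight at least $\frac1{1+4\eps}\sum_bw(M_b)$.
\end{fact}

Parts (1) and (2) are immediate. For (3), select edges greedily from the heaviest block down. A selected edge of weight $w$ excludes lighter edges of total weight at most $2\sum_{\ell\ge1}w/g^\ell\le4\eps w$.

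\section{Preprocessing from Samples}\label{sec:pre}

In this section we delete most edges by a local rule, while almost preserving $\OPT$. We start with weights in $[0,1]$. Let $\nu$ be the expected size of a maximum-cardinality matching.

To break ties, number the pairs $(i,j)$ and add $\eta2^{m}$ to the weight of the edge with number $m$, for a sufficiently small $\eta>0$. Then different edge sets have different weights. Let $M(H)$ be the optimal matching of a graph $H$ under this perturbation. To \emph{thin} a graph means to delete each online vertex independently with probability $\eps$.

\begin{tcolorbox}
\textbf{Sparsification}\\[1ex]
\emph{At the beginning:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item Thin $R$ samples to obtain graphs $S^1,\dots,S^R$.
\end{itemize}
\emph{When online vertex $i$ arrives, for each round $r\in[R]$ such that $i$ was deleted from $S^r$:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
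\item Insert $i$ into $S^r$ with its real type, and keep its edge in $M(S^r+i)$, if there is one.
\end{itemize}
\emph{In the i.i.d.\ model:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item In each round, the vertex uses a fresh uniformly random index in place of $i$.
\end{itemize}
\end{tcolorbox}

The graphs $S^r$ are not updated, so given the samples this is a local rule. We first limit how often two vertices choose the same neighbor. Call $(i,i',j)$ with $i\ne i'$ a \emph{collision} of $H$ if $(i,j)\in M(H-i')$ and $(i',j)\in M(H-i)$.

\begin{lemma}\label{lem:collision}
Every graph $H$ has at most $2|M(H)|$ collisions.
\end{lemma}

\begin{proof}
Use the perturbed weights, and write $W(\cdot)$ for the optimal weight. Let $(i,i',j)$ be a collision. By uniqueness, $M(H)$ and $M(H-i')$ differ by at most one alternating path, which starts at $i'$. Hence $j$ is matched in $M(H)$. It remains to show that $j$ determines $\{i,i'\}$.

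Let $H_0=H-i-i'$. Define $P_l=W(H_0)-W(H_0-l)$ for $l\in J$. For each online vertex $h$ of $H$, let $u_h$ be the maximum of $0$ and the values $w_{hl}-P_l$ over its neighbors $l$. The marginal values $P$ are optimal dual prices of the assignment problem \cite{Demange,Leonard}, that is,
\[
\sum_{l\in J}P_l+\sum_{h\in H_0}u_h=W(H_0).
\]
The best matching of $H_0+i$ that contains $(i,l)$ has weight $W(H_0)+w_{il}-P_l$. Since $(i,j)\in M(H_0+i)$, we have $u_i=w_{ij}-P_j$. In the same way, $u_{i'}=w_{i'j}-P_j$.

Now give $j$ capacity two in $H$. Then $(u,P)$ is dual feasible, with value
\[
W(H_0)+P_j+u_i+u_{i'}=W(H_0-j)+w_{ij}+w_{i'j}.
\]
This is the weight of $M(H_0-j)\cup\{(i,j),(i',j)\}$, which is therefore the unique optimal solution. So $i$ and $i'$ are the two partners of $j$ in a solution that depends only on $H$ and $j$.
\end{proof}

The next lemma says that any random matching can be replaced by a fractional matching that is bounded by a constant times its marginals. Its proof is independent of the rest of the paper and is given in Appendix~\ref{app:flat}.

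\begin{lemma}\label{lem:flat}
Suppose that the weights are in $[0,1]$. Let $M$ be a random matching of the realized graph, let $\rho_{ij}=\Pr[(i,j)\in M\mid\tau_i]$, and let $K=3\eps^{-10}$. There is a fractional matching $y=y(\tau)$ of the realized graph such that $y_{ij}\le K\rho_{ij}$ for all $i,j$, and
\[
\E\sum_{i,j}w_{ij}y_{ij}\ge\E[w(M)]-O(\eps)\nu.
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
Suppose that the weights are in $[0,1]$, and let $R=\lceil K^2/\eps^3\rceil$. In expectation, Sparsification keeps at most $R\nu$ edges, and they contain a matching of weight at least $\OPT-O(\eps)\nu$.
\end{lemma}

\begin{proof}
Let $M$ be the optimal matching of the thinned realized graph. In the i.i.d.\ model, permute the indices at random before breaking ties. Then $\E[w(M)]\ge(1-\eps)\OPT$. Define $\rho$ and $y$ by Lemma~\ref{lem:flat}, and put $\gamma=\frac\eps{1-\eps}$.

Let $X^r_{ij}$ indicate that $(i,j)$ is kept in round $r$. Given $\tau$, the rounds are independent and identically distributed, and $\E[X^r_{ij}\mid\tau]=\gamma\rho_{ij}$. Thus a round keeps at most $\gamma\nu$ edges in expectation, which proves the first claim.

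In the non-identical models, $X^r_{ij}X^r_{i'j}=1$ requires both $i$ and $i'$ to be deleted from the sample. So its probability is $\gamma^2$ times the probability that $(i,i',j)$ is a collision of the thinned realized graph. By Lemma~\ref{lem:collision}, these probabilities sum to at most $2\gamma^2\nu$. In the i.i.d.\ model, pairs that draw different indices obey the same bound, and pairs that draw the same index add at most $\gamma\nu$. In all cases,
\begin{equation}\label{eq:pairs}
\E\sum_j\sum_{i\ne i'}X^r_{ij}X^r_{i'j}\le3\gamma\nu.
\end{equation}

Let $Y^r_{ij}=X^r_{ij}\,y_{ij}/(\gamma\rho_{ij})$, or $0$ if $\rho_{ij}=0$, and let $\bar Y$ be the average of $Y^1,\dots,Y^R$. Then $\bar Y$ is supported on kept edges, $\E[\bar Y\mid\tau]=y$, and $Y^r_{ij}\le(K/\gamma)X^r_{ij}$. Let $L_v$ be the load of $\bar Y$ at an online or offline vertex $v$. An online vertex keeps at most one edge per round, so \eqref{eq:pairs} gives
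\[
\sum_v\E[\Var(L_v\mid\tau)]\le\frac1R\,\E\sum_v\Big(\sum_{e\ni v}Y^1_e\Big)^2\le\frac1R\Big(\frac{2K}{\gamma}+\frac{3K^2}{\gamma}\Big)\nu=O(\eps^2)\nu.
\]
Lowering $\bar Y$ at the overloaded vertices gives a fractional matching and loses at most $\sum_v(L_v-1)^+$ in weight. Since $\E[L_v\mid\tau]\le1$,
\[
(L_v-1)^+\le\eps L_v+\frac{(L_v-\E[L_v\mid\tau])^2}{4\eps}.
\]
Also $\E\sum_vL_v\le2\nu$. So the expected loss is $O(\eps)\nu$, and the lemma follows from the integrality of the bipartite matching polytope.
\end{proof}

We now remove the bound on the weights.

\begin{theorem}\label{thm:sparse}
There is $C=2^{O(\eps^{-1}\log(1/\eps))}$ with the following property. From $C$ samples of any instance we can build a local rule that only deletes edges, such that the new instance satisfies
\[
\E[\OPT']\ge(1-O(\eps))\OPT\quad\text{and}\quad\E[\TOT']\le C\cdot\OPT.
\]
In the unweighted setting, $C=\eps^{-O(1)}$.
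\end{theorem}

\begin{proof}
The unweighted case is Lemma~\ref{lem:sparse}. Otherwise, form blocks with $g=1/\eps$, and let $G=g^{1/\eps}$. Scale each block $b$ into $[1/G,1]$, so that $\nu_b\le G\cdot\OPT_b$. Apply Lemma~\ref{lem:sparse} to each block with accuracy $\eps/G$, using the same $R=(G/\eps)^{O(1)}$ samples for all blocks. In expectation, the kept edges of block $b$ weigh at most $RG\cdot\OPT_b$ in total and contain a matching of weight $(1-O(\eps))\OPT_b$. Keep the union over all blocks. By Fact~\ref{fact:blocks}(2) and (3), we get the first inequality. By Fact~\ref{fact:blocks}(3), $\sum_b\OPT_b\le(1+4\eps)\OPT$, which gives the second.
\end{proof}

\section{Empirical Dynamic Programming}\label{sec:dp}

\subsection{Algorithm}

Throughout this section the weights are in $[0,1]$. For later use, we allow given \emph{penalties} $c_{ij}\ge0$ in the settings without disposal: the algorithm pays $c_{ij}$ if it matches $j$ before $i$ arrives. With free disposal, $c=0$. Let $\ON_c$ be the best expected \emph{net reward}, meaning weight minus penalties, for known distributions.

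A \emph{state} $s\in[0,1]^J$ lists the weight held by each offline vertex. Suppose that the current vertex has type $z=(w_j)_{j\in J}$, and that $A$ is the set of vertices still to come. Matching it to a neighbor $j$ earns $(w_j-s_j)^+-\sum_{i\in A}c_{ij}$. It leads to the state $s^j$ in which $s_j$ is replaced by $\max\{s_j,w_j\}$. Without disposal, this is allowed only if $s_j=0$.

Given $k$ samples, the \emph{empirical instance} replaces each $D_i$ by the uniform distribution on the $k$ sampled types of $i$. We do this separately for each $i$, also in the i.i.d.\ model. Let $V(s,A)$ be the optimal expected net reward in the empirical instance from state $s$, when the vertices of $A$ remain. Define the \emph{gain}
\begin{equation}\label{eq:gain}
f(z;s,A)=\max\Big\{0,\ \max_{j\text{ allowed}}\Big[(w_j-s_j)^+-\sum_{i\in A}c_{ij}+V(s^j,A)-V(s,A)\Big]\Big\}.
\end{equation}

\begin{tcolorbox}
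\textbf{Empirical Dynamic Programming}\\[1ex]
\emph{Input at the beginning:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item Penalties $c$, and $k$ samples, which define $V$.
\end{itemize}
\emph{When a vertex of type $z$ arrives in state $s$, and the vertices of $A$ remain after it:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item If $f(z;s,A)>0$, match it to the first neighbor that attains the maximum in \eqref{eq:gain};
\item Otherwise discard it.
\end{itemize}
\end{tcolorbox}

\subsection{Analysis}

The function $V(s,A)$ is nonincreasing in $s$, and it does not involve the vertices outside $A$. This gives the following.

\begin{fact}\label{fact:gain}
(1) We have $0\le f(z;s,A)\le1$, and $f(z;s,A)=0$ if $z$ has no edge.

(2) For fixed $s$ and $A$, the function $f(\cdot\,;s,A)$ depends only on the samples of the vertices in $A$.

(3) The algorithm pays a total penalty of at most $1$ at each offline vertex.
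\end{fact}

Let $i_t$ be the $t$-th vertex to arrive, let $s^{(t)}$ be the state just before it arrives, and let $A_t=\{i_{t+1},\dots,i_n\}$. Let $\hat f_t$ be the average of $f(z;s^{(t)},A_t)$ over the $k$ sampled types $z$ of $i_t$. Let $\bar f_t$ be its expectation over $z\sim D_{i_t}$.

\begin{lemma}\label{lem:telescope}
The expected net reward of the algorithm is at least $\ON_c-\E\sum_t(\hat f_t-\bar f_t)$.
\end{lemma}

\begin{proof}
The net reward in step $t$ is $f(\tau_{i_t};s^{(t)},A_t)+V(s^{(t)},A_t)-V(s^{(t+1)},A_t)$. The first term has expectation $\E[\bar f_t]$, since the type of $i_t$ is independent of the samples and of the past. Given the samples and the past, the next index has the same law as in the empirical instance. So the Bellman equation gives
\[
\E[V(s^{(t)},A_{t-1})]=\E[V(s^{(t)},A_t)+\hat f_t].
\]
Summing over $t$, the expected net reward equals $\E[V(0,[n])]-\E\sum_t(\hat f_t-\bar f_t)$.

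Finally, consider running an optimal policy for the true distributions on the empirical instance. Averaged over the samples, the types that it sees have the true joint law. Hence $\E[V(0,[n])]\ge\ON_c$.
\end{proof}

The difficulty is that $s^{(t)}$ depends on the samples of $i_t$, because the earlier decisions were made with these samples in view. The next lemma bounds the effect of this dependence.

\begin{lemma}\label{lem:overfit}
$\E\sum_t(\hat f_t-\bar f_t)\le2N/\sqrt k$.
\end{lemma}

\begin{proof}
Condition on the real types and the arrival order, which are independent of the samples. Let $m$ be the number of real edges. There are at most $\prod_i(1+\deg i)\le2^m$ feasible sequences of decisions. Fix one such sequence $a$. It fixes all the states. Define $\hat f^a_t$ and $\bar f^a_t$ from these states.

By Fact~\ref{fact:gain}(2), given the samples of $A_t$, the quantity $k\hat f^a_t$ is a sum of $k$ independent variables in $[0,1]$, each with mean $\bar f^a_t$. For $0<\lambda\le1$ we have $e^\lambda-1\le\lambda(1+\lambda)$, and so
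\[
\E\Big[\exp\Big(\lambda k\big(\hat f^a_t-(1+\lambda)\bar f^a_t\big)\Big)\,\Big|\,\text{samples of }A_t\Big]\le1.
\]
The terms for the steps after $t$ do not involve the samples of $i_t$. We may therefore integrate out the samples of $i_1,i_2,\dots,i_n$ in this order, and obtain
\[
\E\exp\Big(\lambda k\sum_t\big(\hat f^a_t-(1+\lambda)\bar f^a_t\big)\Big)\le1.
\]
The sequence chosen by the algorithm is one of the at most $2^m$ sequences. Summing over all of them and applying Jensen's inequality gives
\[
\E\sum_t\big(\hat f_t-(1+\lambda)\bar f_t\big)\le\frac{m\ln2}{\lambda k}.
\]
By Fact~\ref{fact:gain}(1), $\sum_t\bar f_t\le\sum_i\Pr[i\text{ has an edge}]\le N$. Now remove the conditioning and take $\lambda=1/\sqrt k$.
\end{proof}

The two lemmas show that on a sparse instance we can learn the optimal online policy itself.

\begin{theorem}\label{thm:dp}
For weights in $[0,1]$, Empirical Dynamic Programming with $k$ samples has expected net reward at least $\ON_c-2N/\sqrt k$.
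\end{theorem}

\section{From Bounded to Arbitrary Weights}\label{sec:general}

\subsection{Keeping the Offline Vertices Available}

In this subsection we consider the edge-weighted setting without disposal. Let $\mathcal Q$ be the following set of probability vectors on $[n]$:
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item in the i.i.d.\ model, only the uniform vector;
\item in the fixed order model, only the point mass on $n$;
\item in the random order model, all probability vectors.
\end{itemize}
An algorithm is \emph{$\delta$-available} if for all $j\in J$ and $q\in\mathcal Q$,
\[
\sum_iq_i\Pr[j\text{ is matched before }i\text{ arrives}]\le1-\alpha+\delta.
\]
The probability includes the samples. In the two non-identical models, this bounds the probability for every single $i$. Call the penalties $c$ \emph{admissible} if for every $j$, the vector $(c_{ij})_{i\in[n]}$ is a nonnegative multiple of a vector in $\mathcal Q$.

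\begin{lemma}\label{lem:lagrange}
For admissible penalties, $\ON_c\ge\alpha\OPT-(1-\alpha)\sum_{i,j}c_{ij}$.
\end{lemma}

\begin{proof}
Take a small $\zeta>0$ and modify $D_i$ as follows. For each $j$ with $c_{ij}>0$, with probability $\zeta$ the vertex $i$ has a \emph{rare} type, whose only edge goes to $j$ and has weight $c_{ij}/\zeta$. Otherwise its type is drawn from $D_i$. By admissibility, an i.i.d.\ instance remains i.i.d. As $\zeta\to0$, the new offline optimum is at least $\OPT+\sum c_{ij}-o(1)$.

Given a policy for the new instance, let $\pi$ be its restriction to the original types. The value of the given policy is at most
\[
\E[w(\pi)]+\sum_{i,j}c_{ij}\Pr[\pi\text{ has not matched }j\text{ when }i\text{ arrives}]+o(1)\le\ON_c+\sum_{i,j}c_{ij}+o(1),
\]
uniformly over the policies. Apply the ratio $\alpha$ to the new instance and let $\zeta\to0$.
\end{proof}

In random order each offline vertex has $n$ constraints, and we cannot afford a dependence on $n$. The next lemma represents all of them by one short vector. Norms are Euclidean.

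\begin{lemma}\label{lem:feature}
Fix a deterministic policy and the types $\tau$. Let $d_{ij}$ be the probability, over the order, that $j$ is matched before $i$ arrives. For each $j$ we can compute $\phi_j\in\mathbb R^{1+n}$ such that $\|\phi_j\|^2\le2$, and $\ip{\phi_j}{(1,q)}=\sum_iq_id_{ij}$ for all $q\in\mathcal Q$. Moreover, $\phi_j=0$ if $j$ has no edge.
\end{lemma}

\begin{proof}
If $\mathcal Q=\{q\}$, take $\phi_j=(\sum_iq_id_{ij},0,\dots,0)$. In random order, generate the order from independent uniform times $x_1,\dots,x_n\in[0,1]$. Let $B_x$ be the event that $j$ is matched before time $x$. The arrivals before time $x$ have the same law given $x_i=x$ as given $x_i>x$. Hence
\[
d_{ij}=\int_0^1\Pr[B_x]\,\mathrm dx+\int_0^1\frac{\mathbf{Cov}(\mathbf 1_{B_x},\mathbf 1_{x_i>x})}{1-x}\,\mathrm dx.
\]
Let the first integral be coordinate $0$ of $\phi_j$, and let the second be coordinate $i$. The indicators $\mathbf 1_{x_i>x}$ are independent, each with variance $x(1-x)$. By Bessel's inequality, the squares of the $n$ covariances sum to at most $x(1-x)/4$. So the last $n$ coordinates of $\phi_j$ have norm at most $\int_0^1\frac12\sqrt{x/(1-x)}\,\mathrm dx=\pi/4<1$.
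\end{proof}

We now learn the penalties by projected gradient steps, as in online convex optimization \cite{Zinkevich}.

\begin{lemma}\label{lem:available}
For weights in $[0,1]$ and $\delta\in(0,1)$, there is a $\delta$-available algorithm that uses $O(\delta^{-5})$ samples and has $\ALG\ge\alpha\OPT-3\delta N$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{a(1,q):a\ge0,\ q\in\mathcal Q\}$, which is a closed convex cone. Let $\Pi$ be the projection onto $\mathcal K$, and let $b=(1-\alpha,0,\dots,0)$. A vector $\mu_j=a(1,q)\in\mathcal K$ encodes the admissible penalties $c_{ij}=aq_i$. Then $\ip{\mu_j}{\phi_j}$ is the penalty paid at $j$, averaged over the order, and $\ip{\mu_j}b=(1-\alpha)\sum_ic_{ij}$.

Start with $\mu^1_j=0$ for all $j$, and let $T=\lceil8\delta^{-3}\rceil$. For $t=1,\dots,T$, do the following before any real vertex arrives.
\begin{enumerate}[itemsep=0pt,topsep=4pt]
\item Let $\pi^t$ be Empirical Dynamic Programming with the penalties $\mu^t$ and $\lceil\delta^{-2}\rceil$ fresh samples.
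\item Compute the vectors $\phi^t_j$ of Lemma~\ref{lem:feature} for $\pi^t$ on one more fresh sample.
\item Set $\mu^{t+1}_j=\Pi(\mu^t_j+\delta\phi^t_j-\delta b)$ for all $j$.
\end{enumerate}
On the real input, run $\pi^t$ for a uniformly random $t\in[T]$.

Fix $j$ and drop it from the notation. Projection onto a convex cone satisfies $\|\Pi x\|^2=\ip{\Pi x}x$. Therefore
\[
\|\mu^{t+1}\|^2\le\tfrac12\|\mu^{t+1}\|^2+\tfrac12\|\mu^t+\delta\phi^t\|^2-\delta\ip{\mu^{t+1}}b.
\]
Summing over $t$, and using $\mu^1=0$ and $\ip{\mu^{T+1}}b\ge0$, we get
\begin{equation}\label{eq:ogd}
\|\mu^{T+1}\|^2+2\delta\sum_{t=1}^T\ip{\mu^t}b\le2\delta\sum_{t=1}^T\ip{\mu^t}{\phi^t}+\delta^2\sum_{t=1}^T\|\phi^t\|^2.
\end{equation}

We first bound the value. The sample in step 2 is distributed as the real input and is independent of $\pi^t$. So Theorem~\ref{thm:dp} and Lemma~\ref{lem:lagrange} give
\[
\E[w(\pi^t)]\ge\alpha\OPT+\E\sum_j\ip{\mu^t_j}{\phi^t_j-b}-2\delta N.
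\]
By Lemma~\ref{lem:feature}, $\E\sum_j\|\phi^t_j\|^2\le2N$. By \eqref{eq:ogd}, the middle term averages to at least $-\delta N$ over $t$. This proves the bound on $\ALG$.

Next we prove availability. By Fact~\ref{fact:gain}(3), $\ip{\mu^t}{\phi^t}\le1$, so \eqref{eq:ogd} gives $\|\mu^{T+1}\|^2\le4\delta T$. Let $v=(1,q)$ with $q\in\mathcal Q$. Since $v\in\mathcal K$, we have $\ip v{\Pi x}\ge\ip vx$ for every $x$. Hence
\[
\frac1T\sum_{t=1}^T\ip v{\phi^t-b}\le\frac{\ip v{\mu^{T+1}}}{\delta T}\le\sqrt{\frac8{\delta T}}\le\delta.
\]
Taking expectations shows that the algorithm is $\delta$-available.
\end{proof}

\subsection{Weights at Different Scales}

From now on, $\Delta\ge1/\eps$ is an integer.

\begin{lemma}\label{lem:scales}
Consider either (a) the vertex-weighted setting or the setting with free disposal, or (b) the edge-weighted setting, where the possible weights at each offline vertex are within a factor $\Delta^2$ of each other. There is an algorithm that uses $\Delta^{O(1/\eps)}$ samples and has
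\[
\ALG\ge(\alpha-O(\eps))\OPT-O(\TOT/\Delta).
\]
In case (b), it is also $\eps$-available.
\end{lemma}

\begin{proof}
Each online vertex first deletes the edges that weigh less than $1/\Delta$ times its heaviest edge. This lowers $\OPT$ by at most $\TOT/\Delta$. Form blocks with $g=\Delta^2$. By Fact~\ref{fact:blocks}(1), each online vertex now has edges in at most one block. In the settings without disposal, the same holds for each offline vertex.

Let $G=g^{1/\eps}$ and $\delta=1/(G\Delta)$, and scale each block into $[1/G,1]$. Run a separate algorithm for each block, with its own copy of the offline vertices. In case (a), use Theorem~\ref{thm:dp} with $c=0$ and $k=\delta^{-2}$. In case (b), use Lemma~\ref{lem:available}. The same samples serve all blocks. Each block is an instance of the same setting, and $N_b\le G\cdot\TOT_b$ after scaling. So the algorithm of block $b$ earns at least $\alpha\OPT_b-3\TOT_b/\Delta$.

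Without disposal, the matchings of the blocks are vertex-disjoint, and we make all their matches. In case (b), each offline vertex inherits the availability of its block. With free disposal, we also make all their matches, and each offline vertex keeps its heaviest edge. This is the best matching in their union, so by Fact~\ref{fact:blocks}(3) we lose at most a factor $1+4\eps$. Summing over the blocks and applying Fact~\ref{fact:blocks}(2) completes the proof.
\end{proof}

\subsection{Exceptional Edges}

It remains to handle arbitrary edge weights without disposal.

\begin{lemma}\label{lem:general}
In the edge-weighted setting, there is an algorithm that uses $\Delta^{O(1/\eps)}$ samples and has $\ALG\ge(\alpha-O(\eps))\OPT-O(\TOT/\Delta)$.
\end{lemma}

\begin{proof}
Draw $\Delta$ samples. Let $h_j$ be the largest weight at $j$ in any of them, or $0$ if $j$ has no edge in them. Then $\E\sum_jh_j\le\Delta\cdot\TOT$. Call an edge $(i,j)$ \emph{exceptional} if $w_{ij}>h_j$. Let $o_i$ be the largest weight of an exceptional edge of $i$, and let $j(i)$ be the first neighbor that attains it. If there is no such edge, let $o_i=0$.

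Define the \emph{reduced instance} by the following local rule. Delete the exceptional edges. Give every other edge the weight $w_{ij}-o_i$, and delete it if this is less than $h_j/\Delta^2$. The remaining weights at $j$ lie in $[h_j/\Delta^2,h_j]$, so Lemma~\ref{lem:scales}(b) applies. The total weight has not increased. Every original edge weighs at most $o_i+h_j/\Delta^2$ plus its reduced weight, which we take to be $0$ for a deleted edge. Therefore
\begin{equation}\label{eq:reduce}
\OPT\le\E[\OPT_{\rm red}]+\E\sum_io_i+\TOT/\Delta.
\end{equation}

Simulate the algorithm of Lemma~\ref{lem:scales} on the reduced instance, with fresh samples. If the simulation matches $i$ to $j$, we match $i$ to $j$ provided that $j$ is really unmatched. If it discards $i$ and $o_i>0$, we match $i$ to $j(i)$ provided that $j(i)$ is really unmatched. The simulation is never told about the real matching.

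Call an edge $(i,j)$ \emph{spoiled} if an online vertex other than $i$ has an exceptional edge to $j$. The largest weight at $j$ among these other vertices is independent of $\tau_i$. It exceeds the corresponding value in all $\Delta$ samples with probability at most $1/(\Delta+1)$. So the spoiled edges have expected total weight at most $\TOT/\Delta$.

Let $F_{ij}$ be the event that the simulation has not matched $j$ when $i$ arrives. If the simulation matches $i$ along an edge that is not spoiled, we earn its reduced weight plus $o_i$. If it discards $i$, the event $F_{i,j(i)}$ holds, and $(i,j(i))$ is not spoiled, we earn $o_i$. Writing $\ALG_{\rm red}$ for the value of the simulation, we get
\[
\ALG\ge\E[\ALG_{\rm red}]+\E\sum_io_i\mathbf 1[F_{i,j(i)}]-\TOT/\Delta.
\]
Given $h$, the event $F_{ij}$ is independent of $\tau_i$. In the non-identical models, availability gives $\Pr[F_{ij}\mid h]\ge\alpha-\eps$ for all $i$ and $j$. In the i.i.d.\ model this holds on average over $i$, and the law of $(o_i,j(i))$ does not depend on $i$. In both cases the middle term is at least $(\alpha-\eps)\E\sum_io_i$. The lemma now follows from Lemma~\ref{lem:scales} and \eqref{eq:reduce}.
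\end{proof}

We can now combine the three parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sparse} and condition on its samples. The rule only deletes edges, so the new instance belongs to the same setting. Let $\Delta=\lceil C/\eps\rceil$, and run the algorithm of Lemma~\ref{lem:scales}(a) or Lemma~\ref{lem:general} on the new instance. Averaging over the first samples,
\[
\ALG\ge\alpha\,\E[\OPT']-O(\eps)\OPT-O(\E[\TOT']/\Delta)\ge(\alpha-O(\eps))\OPT.
\]
The number of samples is $C+\Delta^{O(1/\eps)}=2^{O(\eps^{-2}\log(1/\eps))}$.

In the unweighted setting we have $N'=\TOT'$. Here we apply Theorem~\ref{thm:dp} directly, with $c=0$ and $k=\Delta^2=\eps^{-O(1)}$. Rescaling $\eps$ by a constant finishes the proof.
\end{proof}

\appendix

\section{Missing Proof of Lemma~\ref{lem:flat}}\label{app:flat}

Let $\delta=\eps^9/3$, so that $K=1/(\eps\delta)$. Call a pair $(i,j)$ \emph{small} if $\rho_{ij}<\delta$, and \emph{large} otherwise. This depends only on $\tau_i$. We solve a matching problem with edge capacities $K\rho_{ij}$, and show that its dual solution can be raised slightly to cover $M$.

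\paragraph{A Regularized Program}
For $B\subseteq[n]$, consider the following program with variables $y_{ij}$ and $e_i$ for $i\in B$:
\begin{alignat*}{2}
\mbox{maximize}\quad&\sum_{i\in B,\,j}w_{ij}y_{ij}-\sum_{i\in B}\frac{e_i^2}{2\eps}&&\\
\mbox{subject to}\quad&\sum_jy_{ij}\le1+e_i&\quad&\forall i\in B\\
&\sum_{i\in B}y_{ij}\le1&&\forall j\in J\\
&0\le y_{ij}\le K\rho_{ij}&&\forall i\in B,\ j\in J.
\end{alignat*}
By strong duality, its value is the minimum over $u,p\ge0$ of
\[
\Phi_B(u,p)=\sum_{i\in B}\Big(u_i+\frac\eps2u_i^2\Big)+\sum_jp_j+K\sum_{i\in B,\,j}\rho_{ij}(w_{ij}-u_i-p_j)^+.
\]
Every minimizer has coordinates in $[0,1]$, and at the optimum $e_i=\eps u_i\le\eps$. So $y/(1+\eps)$ is a fractional matching of weight at least $\min\Phi_B/(1+\eps)$.

Draw $\theta$ uniformly from $[1-\eps,1]$, and put each online vertex in $B$ independently with probability $\theta$. Do this independently of $\tau$ and $M$. Let $F=\E[\min\Phi_B]$. Then $F\le2\nu$. It suffices to prove
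\begin{equation}\label{eq:goal}
F\ge\E[w(M)]-O(\eps)\nu,
\end{equation}
because the conditional expectation of $y/(1+\eps)$ given $\tau$ then satisfies the lemma.

\paragraph{Adding One Vertex}
The function $\Phi_B$ is submodular in $x=(-u,p)$, since each term $(w_{ij}-u_i-p_j)^+$ is a convex function of the difference of two coordinates of $x$. So its minimizers form a compact lattice \cite{Topkis}. We always choose the largest one. Let $(u,p)$ be the solution for $B$, and let $(u',p')$ be the solution for $B+k$, where $k\notin B$. We claim that
\begin{equation}\label{eq:monotone}
p'\ge p,\qquad u'_i\le u_i\ \text{ for all }i\in B,\qquad\sum_{i\in B}(u_i-u'_i)\le2/\eps.
\end{equation}

Let $x'$ be $(-u',p')$ without the coordinate of $k$. Submodularity and the optimality of $x$ give $\Phi_B(x\vee x')\le\Phi_B(x')$. The terms of $\Phi_{B+k}$ that involve $k$ are nonincreasing in $p$. Hence $x\vee x'$, together with $u'_k$, minimizes $\Phi_{B+k}$. By maximality $x\le x'$, which proves the first two claims.

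For the third, let $I=\{i\in B:u'_i<u_i\}$ and $L=\{j:p'_j>p_j\}$, and take a small $t>0$. In the first solution, lower $u$ by $t$ on $I$ and raise $p$ by $t$ on $L$. In the second, raise $u'$ by $t$ on $I\cup\{k\}$ and lower $p'$ by $t$ on $L$. Both remain feasible, so the sum of the two objectives does not decrease. We examine its terms.
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item The linear terms on $I$ and $L$ cancel.
\item The quadratic terms on $I$ change by $-t\eps\sum_{i\in I}(u_i-u'_i)+O(t^2)$.
\item For $i\in B$, the numbers $u_i+p_j$ and $u'_i+p'_j$ either both stay fixed or move by $t$ towards each other. By convexity, the sum of their two positive-part terms does not increase.
\item The positive-part terms of $k$ do not increase, and its other terms increase by at most $2t+O(t^2)$.
\end{itemize}
Letting $t\to0$ proves \eqref{eq:monotone}.

\paragraph{Concentration of the Small Pairs}
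For $j\in J$ and $q\ge0$, define
\[
S_j(q)=\sum_{i\in B:\ (i,j)\text{ small}}\rho_{ij}(w_{ij}-q-u_i)^+.
\]
For $k\in B$, let $Z_k(q)$ be the decrease in $S_j(q)$ when $k$ is removed from $B$ and the dual is solved again. By \eqref{eq:monotone} and the convexity of the positive part,
\[
0\le Z_k(q)\le Z_k(0)\le\delta+2\delta/\eps\le3\delta/\eps.
\]
Given $\theta$, the pairs $(\tau_k,\mathbf 1[k\in B])$ are independent. We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}: if $S$ is a function of independent variables and $S^{(k)}$ is any function that ignores the $k$-th of them, then $\Var(S)\le\sum_k\E[(S-S^{(k)})^2]$. For every $q\ge0$, it gives
\[
\Var(S_j(q)\mid\theta)\le\frac{3\delta}\eps\,\E\Big[\sum_{k\in B}Z_k(0)\,\Big|\,\theta\Big]=\frac{3\delta}\eps\cdot\theta\,\frac{\mathrm d}{\mathrm d\theta}\E[S_j(0)\mid\theta].
\]
The equality follows by differentiating the probability of each set $B$ with respect to $\theta$. The function $\E[S_j(0)\mid\theta]$ is nondecreasing, with values between $0$ and $\E\sum_i\rho_{ij}=\Pr[j\text{ is matched in }M]$. Average over $\theta$ and sum over $j$. For any nonnegative functions $\bar p_j$ of $\theta$, we obtain
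\begin{equation}\label{eq:variance}
\sum_j\E\big[\Var(S_j(\bar p_j)\mid\theta)\big]\le\frac{3\delta}{\eps^2}\nu=\eps^7\nu.
\end{equation}

\paragraph{Raising the Dual Solution}
An $\eps$-quantile of a random variable $X\ge0$ is a number $q\ge0$ with $\Pr[X<q]\le\eps\le\Pr[X\le q]$. It satisfies $\E[X]\ge(1-\eps)q$, and hence
\begin{equation}\label{eq:quantile}
\E[\max\{X,q\}]\le\E[X]+\eps q\le\E[X]/(1-\eps).
\end{equation}
Let $q_j$ be an $\eps$-quantile of $p_j$ given $\theta$, and let $\bar p_j=q_j+\eps$. Let $\bar u_i$ be an $\eps$-quantile of $u_i$ given $\theta$, $\tau_i$ and $i\in B$. Define
\[
z_{ij}=(w_{ij}-u_i-p_j)^+,\qquad\bar z_{ij}=(w_{ij}-\bar u_i-\bar p_j)^+.
\]

Given $\theta$, the event $p_j\le\bar p_j$ has probability at least $\eps$. By Markov's inequality, its complement has probability at most $\E[p_j\mid\theta]/\eps$. On this event, $S_j(p_j)\ge S_j(\bar p_j)$. Bounding the covariance of $S_j(\bar p_j)$ with the indicator of the event gives
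\[
\E[S_j(p_j)\mid\theta]\ge\eps\,\E[S_j(\bar p_j)\mid\theta]-\sqrt{\Var(S_j(\bar p_j)\mid\theta)\cdot\E[p_j\mid\theta]/\eps}.
\]
The definition of $\Phi_B$ gives $\E\sum_jS_j(p_j)\le F/K\le\eps^3\nu$ and $\E\sum_jp_j\le F\le2\nu$. So by the Cauchy--Schwarz inequality and \eqref{eq:variance},
\[
\eps\,\E\sum_jS_j(\bar p_j)\le\eps^3\nu+\sqrt{\eps^7\nu\cdot2\nu/\eps}\le3\eps^3\nu.
\]
Given $\theta$, $\tau_i$ and $i\in B$, we have $u_i\le\bar u_i$ with probability at least $\eps$. Therefore
\begin{equation}\label{eq:small}
\E\sum_{i\in B,\ (i,j)\text{ small}}\rho_{ij}\bar z_{ij}\le\frac1\eps\,\E\sum_jS_j(\bar p_j)\le3\eps\nu.
\end{equation}

Now consider an edge $(i,j)\in M$ with $i\in B$. Its weight is at most $\max\{u_i,\bar u_i\}+\max\{p_j,q_j\}$, plus $z_{ij}$ if it is large, or plus $\eps+\bar z_{ij}$ if it is small. We sum these bounds over $M$ and take expectations.
\begin{itemize}[itemsep=0pt,topsep=4pt]
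\item Since $M$ is a matching, the maxima contribute at most $F/(1-\eps)$, by \eqref{eq:quantile}.
\item The large edges contribute at most $\frac1\delta\E\sum_{i\in B,\,j}\rho_{ij}z_{ij}\le F/(K\delta)=\eps F$.
\item The number $\bar z_{ij}$ depends only on $\theta$ and $\tau_i$, and $(\theta,B)$ is independent of $(\tau,M)$. So in expectation we may replace the indicator of $(i,j)\in M$ by $\rho_{ij}$. By \eqref{eq:small}, the small edges contribute at most $\eps\nu+3\eps\nu$.
\end{itemize}
The edges of $M$ whose online endpoint is in $B$ have expected weight at least $(1-\eps)\E[w(M)]$. Thus
\[
(1-\eps)\E[w(M)]\le\frac F{1-\eps}+\eps F+4\eps\nu.
\]
Since $F\le2\nu$ and $\E[w(M)]\le\nu$, this proves \eqref{eq:goal}.\qed

\end{document}
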